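\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tN}{\widetilde{\mathcal N}}

\begin{document}

\title{Sharp Limits on Second-Order Coherence and Entanglement Harvesting of Hawking Radiation in Moving-Mirror Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two weakly coupled qubit detectors in the radiation of a moving mirror are known to be separable if their second-order coherence $g^{(2)}$ is below 2, and entangled if it is above 3. We determine all values of the coherences and the normalized negativity that can occur when the switching functions are arbitrary, in the limit of large energy gap and distant time windows. The mirror, the windows and the gaps enter through one parameter $c$, and the result gives the best thresholds on $g^{(2)}$ for each $c$. Entanglement harvesting is possible above $c=j_{0,1}$, the first zero of the Bessel function $J_0$, and impossible below it. At this boundary, entangled detectors have $g^{(2)}=9/4$ for every mirror. For Hawking radiation of temperature $\kappa/2\pi$ and detectors of gap $\Omega$, the largest delay at which switching functions of any shape and duration can harvest entanglement is $(2/\kappa)\ln[\Omega/(j_{0,1}\kappa)]+o(1)$.
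\end{abstract}
\maketitle

\section{Introduction}

Black holes emit thermal radiation \cite{Hawking}, and the question of information loss depends on the quantum correlations that this radiation carries. A moving mirror in two dimensions reproduces the radiation without gravitational dynamics \cite{DF,CW}. Its correlations can be probed by entanglement harvesting, in which two detectors become entangled by coupling locally to the field \cite{Valentini,RRS,CTM}.

Tomonaga and Nambu \cite{TN} proposed to infer the harvested entanglement from the second-order coherence $g^{(2)}$, which requires only excitation probabilities. They showed that $g^{(2)}<2$ implies separability and $g^{(2)}>3$ implies entanglement. Between these values the answer depends on the first-order coherence $g^{(1)}$. For Gaussian switching, in a saddle-point approximation, they found that $g^{(1)}$ is small. They also found that Hawking radiation causes entanglement death: their formula allows no entanglement when the switching peaks are more than $2\,\mathrm{arsinh}(1)/\kappa$ apart. Gondret \textit{et al.} \cite{Gondret} later obtained population-dependent thresholds on $g^{(2)}$ for two-mode Gaussian states with thermal marginals, and resolved the remaining cases with a four-body correlation. These criteria do not use the restrictions that the detectors' windows and gaps place on the state.

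It has also been unclear how much of the entanglement death is due to the choice of detector. The field is entangled between any two windows, and its negativity is now known exactly \cite{Arias,Pye}. Superoscillating switching functions harvest vacuum entanglement at any distance if the gap is chosen suitably \cite{RRS}. On the other hand, gapless detectors in disjoint windows harvest nothing \cite{PLM}, temperature reduces harvesting \cite{SM}, and entanglement death occurs for fixed mode profiles in mirror radiation \cite{NY}. The closest work on the choice of switching is that of Morote-Balboa and Perche \cite{MP}, who optimized it numerically over finite-dimensional spaces of Hermite functions in the four-dimensional vacuum.

In this paper we treat all switching functions analytically, for a general mirror. As in Ref.~\cite{TN}, we work to leading order in the coupling. In the limit of large gap and distant windows, we find the exact joint range of $|g^{(1)}|$, $g^{(2)}$ and the normalized negativity. It depends on one parameter $c$, defined in Eq.~\eqref{eq:c}, and has three consequences. First, the boundary of harvesting is $c=j_{0,1}=2.4048\ldots$, and nonnegative switching functions suffice to reach it. Second, in Hawking radiation no switching function of any duration avoids entanglement death, but the best ones postpone it to a delay that grows logarithmically with the gap. Third, the thresholds 2 and 3 are replaced by optimal ones. At $c=j_{0,1}$ the undecided interval shrinks from $(2,3)$ to a subset of $[9/4,\,2.28)$.

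Section~\ref{sec:setup} describes the mirror and the detectors. Section~\ref{sec:coh} expresses the coherences through analytic functions. Section~\ref{sec:res} derives the limit and its consequences, and Section~\ref{sec:con} gives a summary and open questions.

\section{Setup}\label{sec:setup}

\subsection{Moving mirror model}

A massless scalar field in $1+1$ dimensions obeys a Dirichlet condition on the trajectory $v=p(u)$, where $u$ and $v$ are the retarded and advanced times. We assume that $p$ is smooth and $p'>0$. In the in-vacuum, the outgoing field $\hat\Pi=\partial_u\hat\phi_{\rm out}$ is Gaussian with zero mean and
\begin{equation}
\langle\hat\Pi(u)\hat\Pi(u')\rangle=-\frac1{4\pi}\frac{p'(u)p'(u')}{[p(u)-p(u')-i0]^2}.
\label{eq:W}
\end{equation}
This is the part of the Wightman function that describes the radiation at future null infinity, called $D_1$ in Ref.~\cite{TN}. We consider detectors coupled to this field only. Equation~\eqref{eq:W} is unchanged when $p$ is composed with an orientation-preserving real M\"obius map.

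Our examples are the static mirror $p(u)=u$ and
\begin{equation}
p_{\rm c}(u)=-\frac1\kappa\ln(1+e^{-\kappa u}),\qquad p_{\rm H}(u)=-\frac1\kappa e^{-\kappa u}.
\end{equation}
The trajectory $p_{\rm c}$ is that of Ref.~\cite{TN} and models a collapse. Its late-time form $p_{\rm H}$ emits stationary Hawking radiation of temperature $\kappa/2\pi$ \cite{CW}.

\subsection{Entanglement-harvesting protocol with arbitrary switching}

Two qubits $j=A,B$ with gaps $\Omega_j>0$ start in their ground states and interact through
\begin{equation}
\hat V_{\rm int}(u)=\lambda\sum_{j}\chi_j(u)\left(e^{i\Omega_ju}\hat\sigma_j^{+}+e^{-i\Omega_ju}\hat\sigma_j^{-}\right)\hat\Pi(u).
\end{equation}
The switching function $\chi_j$ is any nonzero, real, smooth function supported in a compact interval $W_j$. The windows are disjoint, and $W_A$ precedes $W_B$. The field operators in the two windows commute, so the detectors cannot signal to each other.

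Put $f_j=\chi_je^{i\Omega_ju}$ and $\hat\Pi_j=\int du\,f_j\hat\Pi$. To leading order in $\lambda$, the excitation probabilities and the off-diagonal elements of the two-qubit state are \cite{NO,TN}
\begin{equation}
E_j=\lambda^2\langle\hat\Pi_j^\dagger\hat\Pi_j\rangle,\qquad
E_{AB}=\lambda^2\langle\hat\Pi_A^\dagger\hat\Pi_B\rangle,\qquad
X=-\lambda^2\langle\hat\Pi_A\hat\Pi_B\rangle .
\end{equation}
Here $E_{AB}$ connects the two singly excited states, and $X$ connects the ground state to the doubly excited state. By Wick's theorem, the probability of double excitation is
\begin{equation}
X_4=E_AE_B+|E_{AB}|^2+|X|^2 .
\end{equation}
The partial transpose consists of two blocks, with leading determinants $X_4-|E_{AB}|^2>0$ and $E_AE_B-|X|^2$. Positivity of the partial transpose is equivalent to separability for two qubits \cite{HHH}, so the sign of the second determinant decides whether the state is entangled. Throughout, $\lambda\to0$ is taken before any other limit.

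\section{Coherence of the outgoing field}\label{sec:coh}

\subsection{Degrees of coherence and negativity}

We use the ratios
\begin{equation}
s=|g^{(1)}|=\frac{|E_{AB}|}{\sqrt{E_AE_B}},\qquad r=\frac{|X|}{\sqrt{E_AE_B}} .
\end{equation}
The second-order coherence and the normalized negativity of Ref.~\cite{TN} are then
\begin{equation}
g^{(2)}=\frac{X_4}{E_AE_B}=1+s^2+r^2,\qquad \tN=r^2-1 .
\label{eq:g2}
\end{equation}
The detectors are entangled for $r>1$ and separable for $r<1$. The thresholds 2 and 3 follow from $0\le s\le1$ alone. To improve them, we need the set of pairs $(s,r)$ that real switching functions can produce.

\subsection{Representation by analytic functions}

Let $p_1<p_2<p_3<p_4$ be the values of $p$ at the endpoints of the windows. Define $0<\ep<1$ through the cross ratio,
\begin{equation}
\eta=\frac{(p_2-p_1)(p_4-p_3)}{(p_3-p_1)(p_4-p_2)}=\frac{4\ep}{(1+\ep)^2}.
\end{equation}
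A unique M\"obius map $p\mapsto x$ sends these points to $-1,\,1,\,1/\ep,\,-1/\ep$, and it preserves orientation. Thus $x$ runs over $[-1,1]$ on $W_A$, and $y=-1/(\ep x)$ runs over $[-1,1]$ on $W_B$. Let $u_A(x)$ and $u_B(y)$ be the retarded time in these coordinates. Both functions are smooth and have positive derivative. We define
\begin{equation}
\mu_j=\frac{\Omega_j}{\pi}\int_{-1}^1dx\,\sqrt{1-x^2}\;u_j'(x),\qquad c=2\sqrt{\ep\,\mu_A\mu_B},
\label{eq:c}
\end{equation}
and call $\Delta_j=\max u_j'/\min u_j'$ the distortion of the window.

Regard $f_j$ as a function on $[-1,1]$, and introduce its Cauchy transform
\begin{equation}
F_j(z)=\frac1{2\pi i}\int_{-1}^1\frac{f_j(x)\,dx}{x-z}.
\end{equation}
Its boundary values from above and below satisfy $F_{j+}-F_{j-}=f_j$. With $\tilde f_j(k)=(2\pi)^{-1}\int dx\,f_je^{ikx}$, we have $F_j(z)=-\int_0^\infty dk\,\tilde f_je^{-ikz}$ for $\Im z<0$. Equation~\eqref{eq:W} and Plancherel's theorem give
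\begin{equation}
E_j=\pi\lambda^2\int_0^\infty dk\,k|\tilde f_j|^2=\pi\lambda^2\,\mathcal D[F_j],\qquad
\mathcal D[F]=\frac1\pi\int_{\Im z<0}d^2z\,|F'(z)|^2 .
\label{eq:noise}
\end{equation}
The local noise is therefore a Dirichlet integral over the lower half-plane.

The correlations depend on the expansion of $F_j$ at infinity. Choose scales $M_j>0$, put $w=-1/z$ and $\zeta=M_jw$, and write
\begin{equation}
H_j(\zeta)=F_j(z)=\sum_{n\ge1}H_{j,n}\zeta^n,\qquad
H_{j,n}=\frac{(-1)^{n-1}}{2\pi i\,M_j^n}\int_{-1}^1dx\,x^{n-1}f_j(x).
\end{equation}
The series converges for $|\zeta|<M_j$. The change of variable preserves each half-plane, so $\mathcal D[H_j]=\mathcal D[F_j]$. Between the windows, Eq.~\eqref{eq:W} becomes $-\ep\,dx\,dy/[4\pi(1+\ep xy)^2]$. Expanding in $\ep xy$ gives the exact expressions
\begin{equation}
X=\pi\lambda^2\sum_{n\ge1}n(-\ep M_AM_B)^nH_{A,n}H_{B,n},\qquad
E_{AB}=\pi\lambda^2\sum_{n\ge1}n(-\ep M_AM_B)^n\overline{H_{A,n}}H_{B,n}.
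\label{eq:series}
\end{equation}

\section{Results and discussions}\label{sec:res}

\subsection{Large-gap limit of the state}

We first study one detector and drop the index $j$. We will show that, for $M=\mu\to\infty$ and bounded noise, the possible limits of $H$ are the band-limited functions
\begin{equation}
H_\psi(\zeta)=\int_0^1\frac{dk}{\sqrt k}\,\psi(k)\left(e^{-ik\zeta}-1\right),\qquad \psi\in L^2(0,1),\qquad \mathcal D[H_\psi]=\|\psi\|^2 .
\label{eq:Hpsi}
\end{equation}

\paragraph*{An auxiliary function.}
Write $f=\chi e^{i\mu\vartheta}$ with $\vartheta(x)=\Omega u(x)/\mu$. For an interval $[a,b]\subset[-1,1]$, put $\sigma(\xi)=\sqrt{(\xi-a)(b-\xi)}$ and $R(z)=\sqrt{(z-a)(z-b)}$, where $R$ is cut along $[a,b]$ and $R\sim z$ at infinity. Define
\begin{equation}
\varphi(z)=\frac i\pi\int_a^b\frac{R(z)\,\vartheta(\xi)}{(z-\xi)\,\sigma(\xi)}\,d\xi .
\label{eq:phi}
\end{equation}
This function is familiar from the theory of equilibrium measures in an external field \cite{ST}. We derive the properties that we use.

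If $\vartheta$ is replaced by 1, the right-hand side equals $i$. Subtracting $\vartheta(x)$ under the integral therefore gives the boundary values on the cut,
\begin{equation}
\varphi_\pm(x)=i\vartheta(x)\pm\rho(x),\qquad
\rho(x)=\frac{\sigma(x)}\pi\int_a^b\frac{\vartheta(x)-\vartheta(\xi)}{x-\xi}\frac{d\xi}{\sigma(\xi)}\ge0 .
\label{eq:bv}
\end{equation}
We set $\rho=0$ outside $[a,b]$. At infinity, $\varphi=i\alpha-ikw+O(w^2)$, where
\begin{equation}
\alpha=\frac1\pi\int_0^\pi d\theta\;\vartheta\!\left(\frac{a+b}2+\frac{b-a}2\cos\theta\right),\qquad
k=\frac1\pi\int_a^bd\xi\,\sigma\vartheta' .
\label{eq:ak}
\end{equation}
The full interval $[-1,1]$ has $k=1$ by Eq.~\eqref{eq:c}. Since $\varphi$ is bounded, $\varphi-i\alpha$ is the Cauchy transform of its jump $2\rho$. Hence
\begin{equation}
\varphi=i\alpha-\frac{iw}\pi\int\frac{\rho\,dx}{1+xw},\qquad \frac1\pi\int\rho\,dx=k,\qquad
\Re\varphi=\frac{\Im w}\pi\int\frac{\rho\,dx}{|1+xw|^2}=\frac{\Im z}\pi\int\frac{\rho\,dx}{|z-x|^2}.
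\label{eq:rep}
\end{equation}

\paragraph*{A bound for every switching function.}
Normalize $\mathcal D[F]=1$ and take $[a,b]=[-1,1]$. Let $\|\cdot\|_\circ$ be the $L^2$ norm for the measure $dx/[\pi(1+x^2)]$. This measure becomes normalized arc length when a half-plane is mapped to the unit disk with $\pm i$ at the center. If $t_n$ are the Taylor coefficients of $F$ in the disk that represents the lower half-plane, then
\begin{equation}
\|F_--F(-i)\|_\circ^2=\sum_{n\ge1}|t_n|^2\le\sum_{n\ge1}n|t_n|^2=1 .
\end{equation}
In the upper half-plane, consider the bounded analytic function $G=e^{-\mu\varphi}[F-F(-i)]$. On $|x|>1$ we have $|G|=|F_--F(-i)|$. On $|x|<1$, Eq.~\eqref{eq:bv} gives
\begin{equation}
G=e^{-\mu\rho}\left\{\chi+e^{-i\mu\vartheta}[F_--F(-i)]\right\}.
\end{equation}
Because $\chi$ is real, it drops out of $\Im G$. Thus $|\Im G|\le|F_--F(-i)|$ on the whole real line, and $\|\Im G\|_\circ\le1$.

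Let $G_0=\Re G(i)$. Harmonic conjugation gives $\|\Re G-G_0\|_\circ\le\|\Im G\|_\circ\le1$. The set $|x|>1$ has measure $1/2$, and the triangle inequality on this set gives $|G_0|/\sqrt2\le2$. Therefore $\|G\|_\circ^2\le8+1+1=10$.

Now fix $0<\delta\le1/2$, put $\tau=(1-\delta)^{-2}$, and take any scale $M\ge\mu$. For $|w|\le\delta$ and $\Im w>0$, Eq.~\eqref{eq:rep} gives $\mu\Re\varphi\le\tau\Im\zeta$. We use the Hardy-space estimate $|G|^2\le\|G\|_\circ^2|w+i|^2/(4\Im w)$, and its counterpart for $F-F(-i)$ in the lower half-plane. They give
\begin{equation}
|H(\zeta)-F(-i)|\le3\sqrt{\frac{M}{|\Im\zeta|}}\;e^{\tau\max(\Im\zeta,0)},\qquad|\zeta|\le\delta M .
\end{equation}
The singularity at $\Im\zeta=0$ is integrable. Averaging Cauchy's formula for $H'$ over a disk of radius one, we find, with an absolute constant $C_0$,
\begin{equation}
|H'(\zeta)|\le C_0\sqrt M\,e^{\tau(\Im\zeta+1)}\qquad\text{for }\ \Im\zeta\ge-1,\quad|\zeta|\le\delta M-1 .
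\label{eq:crude}
\end{equation}

The factor $\sqrt M$ can be removed. Any analytic function in the lower half-plane with finite $\mathcal D$ has the representation
\begin{equation}
H'(\zeta)=-i\int_0^\infty dk\,\sqrt k\,\psi(k)e^{-ik\zeta},\qquad\int_0^\infty dk\,|\psi|^2=\mathcal D[H].
\label{eq:PW}
\end{equation}
In our case it gives $|H'|\le1/(2|\Im\zeta|)$ for $\Im\zeta<0$. Consider $H'(\zeta)e^{i\tau(\zeta+i)}/(\zeta+2i)$ on the half-disk $\Im\zeta\ge-1$, $|\zeta+i|\le\delta M-2$. Its modulus is at most $1/2$ on the diameter. On the arc it is at most $C_0\sqrt M/(\delta M-2)$ by Eq.~\eqref{eq:crude}, and this is below $1/2$ once $M$ exceeds a number $M_0(\delta)$. The maximum principle then gives
\begin{equation}
|H'(\zeta)|\le\tfrac12|\zeta+2i|\,e^{\tau(\Im\zeta+1)}
\label{eq:growth}
\end{equation}
throughout the half-disk. The number $M_0(\delta)$ does not depend on the mirror, the window or $\chi$.

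Along any sequence with $M\to\infty$, the functions $H$ are thus locally bounded in the plane, and a subsequence converges to an entire function vanishing at zero. By Fatou's lemma the limit has $\mathcal D\le1$, so it has the form \eqref{eq:PW}. Its derivative is square integrable on $\Im\zeta=-1$ and bounded below this line. Since $\delta$ is arbitrary, the derivative obeys Eq.~\eqref{eq:growth} with $\tau=1$ above the line, and so has exponential type at most one. By the Paley--Wiener theorem, $\psi$ vanishes for $k>1$. Every limit is therefore of the form \eqref{eq:Hpsi} with $\|\psi\|\le1$.

\paragraph*{Switching functions that attain the bound.}
We now take $M=\mu\to\infty$ and assume that the distortion stays below a constant $\Delta$. Then $2/\Delta\le\vartheta'\le2\Delta$, and Eq.~\eqref{eq:ak} gives
\begin{equation}
1/\Delta\le\partial_a\alpha,\ \partial_b\alpha\le\Delta,\qquad k\le\Delta(b-a)^2/4 .
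\label{eq:bounds}
\end{equation}
The function $e^{\mu\varphi}$ has the jump $2\sinh(\mu\rho)e^{i\mu\vartheta}$, which corresponds to a nonnegative switching function. At fixed $\zeta$ it behaves as $e^{i\mu\alpha}e^{-ik\zeta}$. We will superpose such functions over intervals that have the same $\alpha$ and different $k$.

To differentiate Eq.~\eqref{eq:phi} with respect to $b$, first subtract $\vartheta(b)$ under the integral, so that the integrand vanishes at that endpoint. Then use
\[
\partial_b\frac{R}{\sigma}=-\frac R\sigma\,\frac{z-\xi}{2(z-b)(b-\xi)}.
\]
The result is a constant multiple of $R/(z-b)$, and the value at infinity fixes the constant. Treating $a$ in the same way, we obtain
\begin{equation}
\partial_b\varphi=\frac{iR}{z-b}\,\partial_b\alpha,\qquad\partial_a\varphi=\frac{iR}{z-a}\,\partial_a\alpha .
\end{equation}
Let the endpoints move according to
\begin{equation}
\dot a=-\frac1{(b-a)\,\partial_a\alpha},\qquad\dot b=\frac1{(b-a)\,\partial_b\alpha}.
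\label{eq:flow}
\end{equation}
Then $\dot\varphi=i/R$, which is the one-interval case of a formula of Buyarov and Rakhmanov \cite{BR}. Expanding at infinity gives $\dot\alpha=0$ and $\dot k=1$, so we may use $k$ as the parameter. Run the flow backward from an interval with $k=k_0$. By Eq.~\eqref{eq:bounds}, it gives strictly nested intervals for all $0<k\le k_0$. We label the associated functions by $k$.

Since $\partial_b\alpha\ge1/\Delta$, we can give $e^{i\mu\alpha}$ any prescribed value $\omega$ of modulus one by starting from $[-1,b]$ with $1-b\le2\pi\Delta/\mu$. For this choice $k_0\to1$. Fix $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$, and for large $\mu$ set
\begin{equation}
\chi(x)=2\int dk\,\beta(k)\sinh[\mu\rho_k(x)],\qquad
F(z)=\int dk\,\beta(k)\left[e^{\mu\varphi_k(z)}-\omega\right].
\label{eq:chi}
\end{equation}
The function $F$ is bounded, vanishes at infinity and has the jump $\chi e^{i\mu\vartheta}$, so it is the required Cauchy transform. For linear $\vartheta$ we have $\rho_k\propto\sigma_k$, and $\chi$ is a superposition of the Kaiser-type windows of signal processing. Equation~\eqref{eq:rep} shows that $H\to H_\psi$ locally uniformly, with $\psi=\omega\sqrt k\,\beta$.

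We must also show that the noise converges. Integrate by parts in Eq.~\eqref{eq:phi}, using the identity
\[
\partial_z\frac{R(z)}{(z-\xi)\sigma(\xi)}=\partial_\xi\frac{\sigma(\xi)}{(z-\xi)R(z)}.
\]
This gives
\begin{equation}
\partial_z\varphi_k=-\frac{iS_k}{R_k}=-S_k\,\partial_k\varphi_k,\qquad
S_k(z)=\frac1\pi\int_a^b\frac{\sigma_k\vartheta'\,d\xi}{z-\xi}.
\end{equation}
A further integration by parts, now in $k$, gives
\begin{equation}
F'(z)=\int dk\,\partial_k(\beta S_k)\,e^{\mu\varphi_k},\qquad
|\partial_k(\beta S_k)|\le C\int_a^b\frac{d\xi}{|z-\xi|\,\sigma_k(\xi)}.
\label{eq:ibp}
\end{equation}
The inequality uses $|\partial_k\sigma_k|\le\Delta/(2\sigma_k)$, which follows from Eq.~\eqref{eq:flow}. Here and in the next two paragraphs, $C$ and $C'$ are positive constants that depend only on $\beta$ and $\Delta$.

Consider first the part $|z|\le2$ of the lower half-plane. On the support of $\beta$, the functions $1/\sigma_k$ are uniformly bounded in $L^{4/3}$. On a horizontal line, $1/|z|$ has $L^{4/3}$ norm $C|\Im z|^{-1/4}$. By Young's inequality, the last integral in Eq.~\eqref{eq:ibp} has $L^2$ norm at most $C|\Im z|^{-1/4}$ on that line. Equation~\eqref{eq:rep} gives $\Re\varphi_k\le-k|\Im z|/9$. This region therefore contributes at most $C\int_0^\infty dt\,t^{-1/2}e^{-C'\mu t}=O(\mu^{-1/2})$ to $\mathcal D[F]$.

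The remaining region is $|\zeta|<\mu/2$. There Eq.~\eqref{eq:rep} gives $\mu\Re\varphi_k\le-\frac49k|\Im\zeta|$ and $|\mu\,\partial_\zeta\varphi_k|\le4$, and Eq.~\eqref{eq:ibp} gives $|\partial_k(\beta S_k)|\le C/|z|$. Using Eq.~\eqref{eq:chi} for $|\zeta|\le1$ and Eq.~\eqref{eq:ibp} for $|\zeta|>1$, we find
\begin{equation}
|H'(\zeta)|\le\frac{C\,e^{-C'|\Im\zeta|}}{1+|\zeta|}.
\end{equation}
This bound is square integrable. By dominated convergence, $\mathcal D[H-H_\psi]\to0$.

Every complex $\psi\in C_c^\infty(0,1)$ is a sum of four functions $\omega\sqrt k\,\beta$ with $\omega=\pm1,\pm i$. Adding the four switching functions realizes $H_\psi$, with convergent noise and with $\chi\ge0$.

Finally, $\chi$ may be taken smooth. At fixed $\mu$ the factor $e^{\mu\varphi_k}$ is bounded, so the estimate for $|z|\le2$ shows that $F$ has a finite Dirichlet integral in both half-planes. Hence $f$ and $\chi$ belong to the Sobolev space of order $1/2$. Mollifying $\chi$ keeps it nonnegative and supported inside the window, and changes $E_j$, $E_{AB}$ and $X$ by arbitrarily small amounts.

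\paragraph*{The joint range.}
Suppose that $H_j\to H_{\psi_j}$ locally uniformly and that $\ep M_AM_B\to q=c^2/4$. Cauchy's estimates on a circle of radius larger than $\sqrt q$ allow us to take the limit term by term in Eq.~\eqref{eq:series}. The coefficients of $H_\psi$ are $[(-i)^n/n!]\int_0^1dk\,k^{n-1/2}\psi$. Therefore
\begin{equation}
\frac X{\pi\lambda^2}\to\langle\bar\psi_A,K_+\psi_B\rangle,\qquad
\frac{E_{AB}}{\pi\lambda^2}\to-\langle\psi_A,K_-\psi_B\rangle,
\end{equation}
where the compact self-adjoint operators $K_\pm$ on $L^2(0,1)$ have the kernels
\begin{equation}
K_\pm(k,l)=\pm\sum_{n\ge1}\frac{(\pm q)^n(kl)^{n-1/2}}{n!\,(n-1)!},\qquad
K_+=\frac c2I_1(c\sqrt{kl}),\quad K_-=\frac c2J_1(c\sqrt{kl}).
\label{eq:K}
\end{equation}
Define
\begin{equation}
\mathcal R(c)=\Big\{\big(|\langle\psi_A,K_-\psi_B\rangle|,\ |\langle\bar\psi_A,K_+\psi_B\rangle|\big):\ \|\psi_A\|,\|\psi_B\|\le1\Big\}.
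\end{equation}
The two forms are weakly continuous on the unit balls, so this set is compact. Unit vectors in $C_c^\infty(0,1)$ are weakly dense in the ball, so they give a dense subset of $\mathcal R(c)$. A diagonal argument extends our construction from this subset to all of $\mathcal R(c)$. We have proved the main result.

\medskip
\noindent\textbf{Theorem.} \textit{Consider any sequence of mirrors, windows and gaps, and numbers $M_j\ge\mu_j$ with $M_j\to\infty$ and $2\sqrt{\ep M_AM_B}\to c<\infty$.}
\begin{itemize}
\item[(i)] \textit{For any real switching functions, every limit point of $(s,r)$ lies in $\mathcal R(c)$.}
\item[(ii)] \textit{If $M_j=\mu_j$ and the distortions are bounded, every point of $\mathcal R(c)$ is the limit of $(s,r)$ for some nonnegative switching functions.}
\end{itemize}

We call a sequence as in (ii) a large-gap limit. Part (i) has no condition on the distortion, so the windows may grow at any rate.

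The proof also gives an inequality that involves no limit. Take $\delta=1/2$ and $M_j=\max(\mu_j,M_0)$, enlarging $M_0$ so that the half-disk contains $|\zeta|\le1$. Equation~\eqref{eq:growth} on $|\zeta|=1$ bounds $n|H_{j,n}|$ by an absolute constant. By Eq.~\eqref{eq:series}, there is then an absolute constant $C_1$ such that, for all mirrors, windows, gaps and switching functions,
\begin{equation}
r,\ s\le C_1\,\ep\,(1+\mu_A)(1+\mu_B)\qquad\text{whenever the right-hand side is at most }1.
\label{eq:uniform}
\end{equation}

\subsection{Entanglement harvesting}

The largest value of $r$ in $\mathcal R(c)$ is $\Lambda_+(c)=\|K_+\|$, so the largest $\tN$ is $\Lambda_+^2-1$. To find where it changes sign, put
\begin{equation}
Y(k)=J_0(c\sqrt{1-k})=\sum_{m\ge0}\frac{(-q)^m(1-k)^m}{(m!)^2}.
\end{equation}
The beta integral and the binomial theorem give
\begin{equation}
\pm\sqrt k\int_0^1dl\,K_\pm(k,l)\frac{Y(l)}{\sqrt l}
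=\sum_{n\ge1,\,m\ge0}\frac{(\pm qk)^n(-q)^m}{n!\,m!\,(n+m)!}=Y(\pm k)-J_0(c),
\label{eq:sonine}
\end{equation}
which is a case of Sonine's integral \cite{Watson}. Let $c_*=j_{0,1}$. At $c=c_*$, the function $Y/\sqrt k$ is positive and square integrable, and it is an eigenfunction of $K_+$ with eigenvalue 1. The operator $K_+$ is positive semidefinite and has a positive kernel. By the Perron--Frobenius theorem, its largest eigenvalue is simple and has a positive eigenfunction. This cannot be orthogonal to $Y/\sqrt k$, so $\Lambda_+(c_*)=1$.

The series \eqref{eq:K} shows that $K_+/q$ increases with $q$ as an operator. Hence
\begin{equation}
\Lambda_+(c)\le(c/c_*)^2\quad\text{for }c\le c_*,\qquad
\Lambda_+(c)\ge(c/c_*)^2\quad\text{for }c\ge c_* .
\label{eq:mono}
\end{equation}
In a large-gap limit, the theorem now gives
\begin{equation}
\begin{aligned}
c<j_{0,1}\quad&\Rightarrow\quad\text{the detectors are separable for every switching function},\\
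c>j_{0,1}\quad&\Rightarrow\quad\text{they are entangled for some nonnegative switching functions}.
\end{aligned}
\end{equation}

Two known results are related to this constant, although we use neither. The operator $K_-^2$ is equivalent to the Bessel kernel of random matrix theory, for which $\det(1-K_-^2)=e^{-c^2/4}I_0(c)$ \cite{FH}. Its continuation $c\to ic$ vanishes at $c_*$. The constant $j_{0,1}$ also governs the decay of the negativity of the field itself. For small $\eta$, the dominant mode found by Pye, Hingane and Jonsson \cite{Pye} has the phase $\nu\ln[(1+x)/(1-x)]$ with $\nu\simeq j_{0,1}/(2\sqrt\eta)$. Inserting this phase for $\Omega u$ in Eq.~\eqref{eq:c} gives $\mu=2\nu$ and $c\simeq j_{0,1}$, in agreement with our threshold.

We next evaluate $c$ for the mirrors of Section~\ref{sec:setup}, with $\Omega_A=\Omega_B=\Omega$. Let $U$ be a M\"obius function of $p$ that maps $W_A$ onto $[U_1,U_2]$. Let $U_*$ be its value at $x=\infty$, a point of $W_B$. Then
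\begin{equation}
\sqrt{1-x^2}=\frac{2\sqrt{(U-U_1)(U_2-U)}}{U_2-U_1}\cdot\frac{\sqrt{(U_*-U_1)(U_*-U_2)}}{|U_*-U|},
\label{eq:weight}
\end{equation}
and the same formula holds with the windows exchanged. For $p_{\rm H}$ and $p_{\rm c}$, use $U=-1/(\kappa p)$ on $W_A$ and $V=1/U\in[V_1,V_2]$ on $W_B$. The second factor in Eq.~\eqref{eq:weight} is $1+O(U_2V_2)$, uniformly in the window lengths. With the same relative error,
\begin{equation}
4\ep\simeq(U_2-U_1)(V_2-V_1),\qquad
\mu_A\simeq\frac\Omega\kappa\frac{Q_A}{U_2-U_1},\qquad
\mu_B\simeq\frac\Omega\kappa\frac{Q_B}{V_2-V_1},\qquad
c^2\simeq\frac{\Omega^2}{\kappa^2}Q_AQ_B .
\label{eq:cH}
\end{equation}
Here
\begin{equation}
Q_A=\frac{2\kappa}\pi\int_{W_A}du\,\sqrt{(U-U_1)(U_2-U)},
\end{equation}
and $Q_B$ is defined in the same way with $V$. For $p_{\rm H}$ we have $U=e^{\kappa u}$, so that $Q_A=(\sqrt{U_2}-\sqrt{U_1})^2$ and $Q_B=(\sqrt{V_2}-\sqrt{V_1})^2$.

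Take $W_A=[-T,0]$ and $W_B=[d,d+T]$, and let $d_*$ be the supremum of the delays $d$ for which some switching functions give $r>1$. We include $T=\infty$, meaning that arbitrarily long switching functions are allowed. For stationary Hawking radiation, Eq.~\eqref{eq:cH} reads $c\simeq(\Omega/\kappa)(1-e^{-\kappa T/2})^2e^{-\kappa d/2}$. Setting $c=c_*$ gives, for fixed $0<T\le\infty$ and $\Omega\to\infty$,
\begin{equation}
d_*=\frac2\kappa\ln\left[\frac{\Omega}{j_{0,1}\kappa}\left(1-e^{-\kappa T/2}\right)^2\right]+o(1).
\label{eq:dstar}
\end{equation}

To justify this, first let $T$ be finite. If $d$ exceeds the logarithmic term by at least a fixed positive amount, then $\limsup c<c_*$. Part (i), applied to subsequences, gives $r<1$ for all switching functions when $\Omega$ is large. If $d$ falls short by a fixed amount, then $\lim c>c_*$ and the distortions are bounded, so part (ii) gives $r>1$.

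For $T=\infty$, each pair of switching functions is supported in finite windows, whose lengths may depend on $\Omega$. Whatever these lengths are, Eq.~\eqref{eq:cH} gives $\mu_j\le[1+o(1)]\Omega/\kappa$ and $4\ep\le[1+o(1)]e^{-\kappa d}$. Part (i), with $M_j$ equal to this bound on $\mu_j$, gives the upper bound on $d_*$. The lower bound follows from the case of finite $T$ by letting $T$ increase.

Equation~\eqref{eq:uniform} shows in addition that $r=O[(1+\Omega/\kappa)^2e^{-\kappa d}]$ at large delay, uniformly in $T$. Hence $d_*$ is finite at every gap. Entanglement death in Hawking radiation thus occurs for all switching functions, although the field in the two windows remains entangled. The gap-independent limit on the delay found in Ref.~\cite{TN}, however, does not survive optimization of the switching.

The same argument applies to the collapse trajectory $p_{\rm c}$. Fix any window $W_A$, before or after the onset of radiation, and let B operate for any length of time after $u_B$. On $W_B$ we have $V=e^{-\kappa u}[1+o(1)]$ and $|dV/du|=\kappa V[1+o(1)]$, uniformly as $u_B\to\infty$. The expression for $Q_B$ therefore holds asymptotically, and the latest starting time that permits harvesting is
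\begin{equation}
u_B^*=\frac1\kappa\ln\frac{\Omega^2Q_A}{j_{0,1}^2\kappa^2}+o(1).
\end{equation}

For the static mirror, we use Eq.~\eqref{eq:weight} with $U=u$. It gives $\mu_j\simeq\Omega T/4$, and $4\ep\simeq T^2/d^2$, with relative errors $O(T/d)$. As $\Omega T\to\infty$, the theorem gives
\begin{equation}
d_*=\frac{\Omega T^2}{4j_{0,1}}\,[1+o(1)] .
\end{equation}
In the vacuum the range is linear in the gap and quadratic in the duration. In Hawking radiation it is logarithmic in the gap and saturates in the duration.

\subsection{Second-order coherence and entanglement}

The set $\mathcal R(c)$ determines what a measurement of $g^{(2)}$ can decide. Define
\begin{equation}
g_+(c)=\max_{(s,r)\in\mathcal R(c),\ r\le1}(1+s^2+r^2),\qquad
g_-(c)=\min_{(s,r)\in\mathcal R(c),\ r\ge1}(1+s^2+r^2),
\end{equation}
where the second definition applies for $c\ge c_*$. By part (i) and Eq.~\eqref{eq:g2}, the limiting value of $g^{(2)}$ satisfies
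\begin{equation}
g^{(2)}>g_+(c)\ \Rightarrow\ \tN>0,\qquad
g^{(2)}<g_-(c)\ \Rightarrow\ \tN<0 .
\label{eq:crit}
\end{equation}

By part (ii), these thresholds are optimal. For $g_+$, multiplying a maximizing vector by a factor slightly below one gives $r<1$ with $g^{(2)}$ arbitrarily close to $g_+$. For $g_-$ and $c>c_*$, it suffices to show that a pair of vectors with $r=1$ is never a local maximum of $r$. At such a maximum both would be unit eigenvectors of $K_+$ with eigenvalue $1<\Lambda_+$. Rotating both toward the leading eigenvector, with suitable phases, would then increase $r$.

We now compare with the values 2 and 3. Let $\Lambda_-(c)=\|K_-\|$, the largest possible $|g^{(1)}|$. The substitution $k=\xi^2$, $l=\xi'^2$ turns $K_-$ into the kernel $c\sqrt{\xi\xi'}J_1(c\xi\xi')$. This is Slepian's finite Hankel transform \cite{Slepian}, the compression to $(0,1)$ of a unitary operator on $L^2(0,\infty)$. Its norm is attained, and by analyticity a nonzero function and its Hankel transform cannot both have compact support. Hence $\Lambda_-<1$, and
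\begin{equation}
g_-(c)\ge2,\qquad g_+(c)\le2+\Lambda_-(c)^2<3 .
\end{equation}
An explicit estimate follows from the Hilbert--Schmidt norm. Equation~\eqref{eq:K} and Vandermonde's identity give
\begin{equation}
\Lambda_-^2\le\operatorname{Tr}K_-^2=\sum_{N\ge2}\binom{2N-2}{N}\frac{(-q)^N}{(N!)^2}.
\end{equation}
At $c=c_*$, where $q=1.44579\ldots$, the terms alternate and decrease in magnitude. The sum through $N=6$ is $0.2797\ldots$, so $g_+(c_*)<2.28$.

The lower threshold at $c_*$ can be evaluated exactly. The largest eigenvalue of $K_+$ is then 1 and is simple. Thus $r\ge1$ forces both $\psi_j$ to equal the normalized function $Y/\sqrt k$, up to phases. By Eq.~\eqref{eq:sonine},
\begin{equation}
s=\frac{|P_-|}{P_+},\qquad P_\pm=\int_0^1\frac{dk}k\,Y(k)Y(\pm k).
\end{equation}
For $\gamma>0$ we use three expansions, in which $(\cdot)_N$ is the Pochhammer symbol:
\begin{align}
\gamma\int_0^1dk\,k^{\gamma-1}Y(k)^2&=\sum_{N\ge0}\frac{(-q)^N}{(N!)^2}\,\binom{2N}N\frac{N!}{(1+\gamma)_N},\label{eq:e1}\\
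\gamma\int_0^1dk\,k^{\gamma-1}Y(k)Y(-k)&=\sum_{N\ge0}\frac{(-q)^N}{(N!)^2}\,\frac{4^N\left(\frac{1+\gamma}2\right)_N}{(1+\gamma)_N},\label{eq:e2}\\
\Gamma(1+\gamma)\,(2/c)^\gamma J_\gamma(c)J_0(c)&=\sum_{N\ge0}\frac{(-q)^N}{(N!)^2}\,\frac{(1+\gamma)_{2N}}{[(1+\gamma)_N]^2}.\label{eq:e3}
\end{align}
Equation~\eqref{eq:e3} is the power series of a product of Bessel functions \cite{Watson}. Equation~\eqref{eq:e1} follows from its case $\gamma=0$ and the beta integral.

For Eq.~\eqref{eq:e2}, Neumann's addition theorem expresses $Y(k)Y(-k)$ as the average over $\theta$ of $J_0(c\sqrt{2+2\xi})$, where $\xi=\sqrt{1-k^2}\cos\theta$. Under the probability measure $\gamma k^{\gamma-1}dk\,d\theta/2\pi$, the point $\sqrt{1-k^2}\,e^{i\theta}$ has density proportional to $k^{\gamma-2}$ in the unit disk. Its real part $\xi$ therefore has density proportional to $(1-\xi^2)^{(\gamma-1)/2}$. The moments of $2+2\xi$ are beta integrals, and they give the last factor in Eq.~\eqref{eq:e2}.

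Now set $c=c_*$ and differentiate at $\gamma=0$. Since $Y(0)=J_0(c_*)=0$, the left-hand sides give $P_+$, $P_-$ and $0$. On the right, the factors multiplying $(-q)^N/(N!)^2$ all equal $\binom{2N}N$ at $\gamma=0$. With $h_N=\sum_{n=1}^N1/n$, their logarithmic derivatives are
\begin{equation}
-h_N,\qquad h_{2N}-\tfrac32h_N,\qquad h_{2N}-2h_N .
\end{equation}
The first plus twice the second equals twice the third. Hence $P_++2P_-=0$ and $s=1/2$. By part (i), every sequence of entangled detectors with $\mu_j\to\infty$ and $c\to j_{0,1}$ satisfies
\begin{equation}
|g^{(1)}|\to\frac12,\qquad g^{(2)}\to g_-(c_*)=\frac94 ,
\label{eq:94}
\end{equation}
whatever the mirror and the windows are.

At the boundary of harvesting, the undecided interval in Eq.~\eqref{eq:crit} thus has width less than $0.03$. By compactness, the same is true for $c$ slightly above $c_*$. Equation~\eqref{eq:94} also shows that the approximation $g^{(2)}\approx2+\tN$ of Ref.~\cite{TN} is off by $1/4$ for these detectors. For $c$ slightly below $c_*$, values of $g^{(2)}$ close to $9/4$ occur although no switching function produces entanglement.

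Finally, the value 3 cannot be lowered without knowledge of $c$. Fix $c_1$ and let $c\to\infty$. A dilation maps $L^2(0,1)$ isometrically onto $L^2(0,c_1/c)$ and carries the forms $K_\pm$ at $c_1$ to those at $c$. We thus obtain a real unit vector $\psi$ with $|\langle\psi,K_-\psi\rangle|=\Lambda_-(c_1)$, for which $r_1=\langle\psi,K_+\psi\rangle$ is independent of $c$. Put $\psi_A=\psi_B=\psi+te$, where $t$ is complex and $e$ is the leading unit eigenvector of $K_+$. The equation $\langle\bar\psi_A,K_+\psi_B\rangle=1$ is quadratic in $t$, and the product of its roots is $(r_1-1)/\Lambda_+(c)$. By Eq.~\eqref{eq:mono}, one root tends to zero. Dividing the vectors by $1+|t|$ gives points of $\mathcal R(c)$ with $r\le1$, $r\to1$ and $s\to\Lambda_-(c_1)$. Since the Hankel transform is unitary, $\Lambda_-(c_1)\to1$ as $c_1\to\infty$. Hence $g_+(c)\to3$.

\section{Conclusion}\label{sec:con}

We have determined the coherences and the normalized negativity that two qubit detectors can acquire from the radiation of a moving mirror, for arbitrary switching functions in the large-gap limit. The result gives the optimal criterion \eqref{eq:crit}, whose upper threshold is below 3 for every finite $c$. Harvesting ends at $c=j_{0,1}$, where entangled detectors have $g^{(2)}=9/4$. In Hawking radiation, this fixes the largest delay \eqref{eq:dstar}, including its additive constant.

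These statements concern the outgoing field at leading order in the coupling. Equation~\eqref{eq:uniform} holds at every gap, but the sharp constants are asymptotic, and we have not estimated the rate of convergence. We have also optimized ratios rather than count rates. At fixed peak coupling, the excitation probabilities for the switching functions \eqref{eq:chi} are exponentially small in $\mu$. Finding the largest $g^{(2)}$ at a prescribed count rate remains an open problem.

The theorem applies without change to a mirror that returns to rest, which models complete evaporation. For such a trajectory, Eq.~\eqref{eq:c} reduces the question of harvesting between the early radiation and its late partner, in the large-gap limit, to one cross ratio and two integrals.

\end{document}
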